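\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\overline{\DD}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\setlist[enumerate]{label=\textup{(\alph*)}}

\title[Hypercyclic Bergman--Toeplitz operators]{A characterization of hypercyclic Bergman--Toeplitz operators with symbols $a\overline{z}+p$}
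\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi(z)=a\overline z+p(z)$, where $a\ne0$ and $p$ is analytic on the closed unit disk. Leng, Zhang and Zhao recently gave necessary conditions, and stronger sufficient conditions, for the Toeplitz operator $T_\varphi$ to be hypercyclic on the Bergman space. We close the gap: $T_\varphi$ is hypercyclic if and only if $a/z+p(z)$ is univalent on the punctured disk, the spectrum of $T_\varphi$ is connected, and the interior of the spectrum is nonempty with every component meeting the unit circle. Weak mixing, mixing, chaos and frequent hypercyclicity are equivalent to the same conditions. We also extend the earlier sufficient condition to symbols of class $C^1$, and construct a harmonic symbol whose Toeplitz operator is hypercyclic on the Bergman space but not on the Hardy space.
\end{abstract}

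\maketitle

\section{Introduction}

We write $\NN=\{0,1,2,\dots\}$ and $\NN_+=\{1,2,\dots\}$. The open unit disk is $\DD$, its boundary is $\TT$, and $\widehat\DD=\CC\setminus\cD$, $\DD_0=\DD\setminus\{0\}$, $\cD_0=\cD\setminus\{0\}$. We let $D(z,r)$ be the open disk with center $z$ and radius $r$. The functions analytic on $\DD$, and on a neighborhood of $\cD$, form the spaces $\Hol(\DD)$ and $\Hol(\cD)$. The space $C_a^1$ consists of those $p\in\Hol(\DD)$ whose derivative extends continuously to $\cD$.

The \textit{Bergman space} $L_a^2$ consists of the analytic functions in $L^2(\DD,\mathrm dA)$, where $\mathrm dA$ is normalized area measure. A function $\varphi$ continuous on $\cD$ gives rise to two Toeplitz operators,
\[
T_\varphi f=P(\varphi f)\quad(f\in L_a^2),\qquad \mathbf T_\varphi f=\mathbf P(\varphi|_\TT f)\quad(f\in H^2),
\]
where $P$ and $\mathbf P$ are the orthogonal projections onto $L_a^2$ and onto the Hardy space $H^2$. Throughout the paper,
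\[
\varphi(z)=a\overline z+p(z),\qquad \Phi(z)=\frac az+p(z),\qquad \Gamma=\varphi(\TT)=\Phi(\TT),
\]
with $a\neq0$ and $p$ analytic. We denote by $\Omega_\infty$ the unbounded component of $\CC\setminus\Gamma$, and by $\Omega$ the union of the bounded components.

The first hypercyclic Toeplitz operators were found by Rolewicz \cite{Rol}, and Godefroy and Shapiro \cite{GS} settled the case of co-analytic symbols on both spaces. On $H^2$, tridiagonal operators were treated in \cite{Shk,BL}. Baranov and Lishanskii \cite{BL} showed that the hypercyclicity of $\mathbf T_\varphi$ is governed by the univalence of $\Phi$; see also \cite{ABCL}. Fricain, Grivaux and Ostermann \cite{FGO} studied Hardy--Toeplitz operators whose symbols are smooth and have non-vanishing derivative. For large classes of such symbols they proved that hypercyclicity holds exactly when $\TT$ meets every component of the interior of the spectrum.

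On $L_a^2$, Leng and Zhao \cite{LZ} obtained partial results for polynomial $p$, and Abad \cite{Aba} found the exact condition when $\deg p\le1$. For general $p$, the best result known to us is due to Leng, Zhang and Zhao. To state it, put
\[
D_\varphi=\Big\{\frac{z^2p'(z)}a:z\in\DD_0\Big\},\qquad W=\Big\{\frac{m+2}{m+1}:m\in\NN\Big\}.
\]

\begin{thm}[{\cite[Lemma 2.11, Theorems 3.1 and 3.5]{LZZ}}]\label{thm:LZZ}
Let $p\in\Hol(\cD)$.
\begin{enumerate}
\item If $\Phi$ is univalent on $\DD_0$, then $\sigma(T_\varphi)$ is connected exactly when $D_\varphi\cap W=\varnothing$.
\item If $T_\varphi$ is hypercyclic, then $\Phi$ is univalent on $\DD_0$, and $\sigma(T_\varphi)$ is connected and meets both $\cD$ and $\widehat\DD$.
\item If $\Phi$ is univalent on $R\DD_0$ for some $R>1$, $\sigma(T_\varphi)$ meets both $\DD$ and $\widehat\DD$, and $\dist(D_\varphi,W)>0$, then $T_\varphi$ is mixing, chaotic and frequently hypercyclic.
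\end{enumerate}
\end{thm}

Four situations are left undecided by this theorem: $\Gamma$ may have cusps, $\Gamma$ may touch itself, $W$ may meet the boundary of $D_\varphi$, and the spectrum may touch $\cD$ from outside. Our main result decides all of them.

\begin{thm}\label{thm:main}
Let $a\in\CC\setminus\{0\}$, $p\in\Hol(\cD)$ and $\varphi(z)=a\overline z+p(z)$. Then $T_\varphi$ is hypercyclic on $L_a^2$ if and only if
\begin{enumerate}
\item $\Phi$ is univalent on $\DD_0$,
\item $\Omega\ne\varnothing$ and every component of $\Omega$ meets $\TT$, and
\item $D_\varphi\cap W=\varnothing$.
\end{enumerate}
In that case $T_\varphi$ is also weakly mixing, mixing, chaotic and frequently hypercyclic.
\end{thm}

Under (a) and (c), $\Omega$ is the interior of $\sigma(T_\varphi)$, so (b) is the condition that appears on the Hardy space in \cite{FGO}.

The main point is that the eigenvectors with eigenvalues in $\Omega$ span $L_a^2$. In \cite{LZZ} this is proved by dilating the symbol, which requires univalence beyond $\TT$. We instead pass to the quotient of $L_a^2$ by the closed span of these eigenvectors, and continue the resolvent of the quotient operator across $\Gamma$. Finitely many singularities remain. Those at the double points of $\Gamma$ are removed by Goluzin's inequality, and those at the cusps by an energy estimate and the Phragm\'en--Lindel\"of principle. This is done in Section \ref{S3}, where we also extend Theorem \ref{thm:LZZ}(c) to $p\in C_a^1$ (Theorem \ref{thm:C1}).

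It is shown in \cite{LZZ} that a harmonic symbol can be hypercyclic on $H^2$ and not on $L_a^2$. For the opposite direction \cite[Question 4.6]{LZZ}, only a non-harmonic example is given there. In Section \ref{S4} we construct a harmonic one, with $p$ of class $C^\infty$ on $\cD$, and we show that there is none with $p\in\Hol(\cD)$. The example also shows that Theorem \ref{thm:main} becomes false if analyticity on $\cD$ is weakened to smoothness on $\cD$.

\section{Preliminaries}

\noindent\textbf{2.1.~Linear dynamics}
\vspace{5pt}

An operator $T$ on a separable Hilbert space $H$ is \textit{hypercyclic} if some vector has a dense orbit. Such vectors then form a dense set. We refer to \cite{BM} for the definitions of weakly mixing, mixing, chaotic and frequently hypercyclic operators. Each of these properties implies hypercyclicity, and mixing implies weak mixing. Say that a set $E\subseteq\CC$ is \textit{spanning} for $T$ if the spaces $\ker(T-\lambda)$, $\lambda\in E$, span a dense subspace of $H$.

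\begin{lem}[{\cite{GS,BM}; see \cite[Theorem 2.3, Lemmas 2.4 and 2.5]{LZZ}}]\label{lem:crit}
Let $T$ be a bounded operator on $H$.
\begin{enumerate}
\item If $\DD$ and $\widehat\DD$ are both spanning, then $T$ is mixing.
\item If $T$ is hypercyclic and the set of roots of unity is spanning, then $T$ is chaotic.
\item If every Borel subset of $\TT$ of full Lebesgue measure is spanning, then $T$ is frequently hypercyclic.
\end{enumerate}
\end{lem}

To disprove hypercyclicity we integrate a damped resolvent along a contour that touches the spectrum. This is a classical way of producing invariant subspaces; see \cite[Chapter 6]{RR}. Below, $\Delta$ is either $\DD$ or $\widehat\DD$, and $\pm$ means $+$ in the first case and $-$ in the second.

\begin{lem}\label{lem:obs}
Let $T$ be hypercyclic, let $\mathcal C$ be a rectifiable cycle in $\overline\Delta$ that meets $\sigma(T)$ in a finite set, and let $\chi$ be continuous on $\mathcal C$. Suppose that $\chi(\lambda)(T-\lambda)^{-1}$ is bounded on $\mathcal C\setminus\sigma(T)$ and that $\int_{\mathcal C}\lambda^{\pm n}\chi(\lambda)\dd\lambda=0$ for all $n\in\NN$. Then $\int_{\mathcal C}\chi(\lambda)(T-\lambda)^{-1}\dd\lambda=0$.
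\end{lem}

\begin{proof}
The operators $X_n=\int_{\mathcal C}\lambda^{\pm n}\chi(\lambda)(T-\lambda)^{-1}\dd\lambda$ have norms at most some $C$. Let $x$ have a dense orbit, and recall that $(T-\lambda)^{-1}T=I+\lambda(T-\lambda)^{-1}$. If $\Delta=\DD$, we get $X_0T^nx=X_nx$. So $X_0$ is bounded on a dense set, and $X_0=0$. If $\Delta=\widehat\DD$, we get $\|X_0x\|=\|X_nT^nx\|\le C\|T^nx\|$ for all $n$. So $X_0x=0$ for a dense set of $x$.
\end{proof}

\noindent\textbf{2.2.~Toeplitz operators}
\vspace{5pt}

From now on $T=T_\varphi$, and $c$, $C$ denote positive constants that may change from line to line. We set
\[
\nu(z)=\frac a{z^2\Phi'(z)},\qquad\text{so that}\qquad \frac1{\nu(z)}=\frac{z^2p'(z)}a-1.
\]
Thus $D_\varphi\cap W=\varnothing$ if and only if $\nu$ omits $\NN_+$ on $\DD$. In the rest of this section we assume
\begin{equation}\tag{H}
p\in C_a^1,\qquad \Phi\text{ is univalent on }\DD_0,\qquad \nu(\DD)\cap\NN_+=\varnothing.
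\end{equation}
Then $\Phi(\DD_0)$ is an unbounded domain with boundary $\Gamma$, so it equals $\Omega_\infty$. For $\lambda\in\Omega_\infty$ we write $z_\lambda=\Phi^{-1}(\lambda)$.

\vspace{5pt}
\noindent\textit{2.2.1. The symbol curve}
\vspace{5pt}

A point $\lambda\in\Gamma$ is called \textit{analytic} if $p$ continues analytically to a neighborhood of each preimage of $\lambda$ in $\TT$. We call $\lambda$
\begin{itemize}
\item \textit{simple} if it has one preimage $z_0$ and $\Phi'(z_0)\ne0$, and \textit{regular} if in addition $\nu(z_0)\notin\NN_+$;
\item a \textit{double point} if it has exactly two preimages $z_1,z_2$, and $z_1\Phi'(z_1)$ and $z_2\Phi'(z_2)$ are nonzero with negative ratio;
\item a \textit{cusp} if it is analytic, has one preimage $z_0$, and $\Phi'(z_0)=0\ne\Phi''(z_0)$.
\end{itemize}
Near a simple point, $\Gamma$ is a $C^1$ arc with $\Omega_\infty$ on one side and $\Omega$ on the other. The regular points form an open subset of $\Gamma$.

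\begin{lem}\label{lem:geo}
Every analytic point is a simple point, a double point or a cusp. If $p\in\Hol(\cD)$ and $\Omega\ne\varnothing$, then all but finitely many points of $\Gamma$ are regular.
\end{lem}

\begin{proof}
Suppose that $\Phi-\lambda$ vanishes to order $k$ at $z_0\in\TT$. Then the part of $\DD$ near $z_0$ is mapped over small sectors at $\lambda$ whose openings, counted with multiplicity, are arbitrarily close to $k\pi$. By univalence the orders at all preimages add up to at most $2$, and two preimages must give opposite half-planes. This is the first assertion.

Now let $p\in\Hol(\cD)$. There are finitely many cusps. If $1/\nu$ is real at infinitely many points of $\TT$, then it is real on $\TT$, and so $\nu\equiv-1$. Hence $\nu(z)\in\NN_+$ for only finitely many $z\in\TT$.

It remains to show that $\Omega=\varnothing$ if the set $S$ of preimages of double points is infinite. Let $z_1$ be an accumulation point of $S$. Choose $w_n\in S\setminus\{z_1\}$ and $w_n'\in\TT\setminus\{w_n\}$ with $\Phi(w_n)=\Phi(w_n')$, $w_n\to z_1$ and $w_n'\to z_2$. Then $\Phi(z_1)$ is a double point if $z_2\ne z_1$, and a cusp if $z_2=z_1$. In both cases there is a conformal map $\tau\ne\mathrm{id}$ near $z_1$ with $\Phi\circ\tau=\Phi$ and $\tau(w_n)=w_n'$ for large $n$. The real-analytic function $|\tau|^2-1$ therefore vanishes on $\TT$ near $z_1$, and $S$ contains a punctured neighborhood of $z_1$ in $\TT$.

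Thus the set of accumulation points of $S$ is open and closed, so it is all of $\TT$. In particular there are no simple points. At a double point, $\tau$ exchanges the two sides of $\TT$, so $\Phi(\cD_0)$ contains a neighborhood of that point. Hence the bounded open set $\Omega$ has a finite boundary, and it is empty.
\end{proof}

The next lemma is a two-point estimate for boundary derivatives, of the kind studied in \cite{PV}.

\begin{lem}\label{lem:gol}
If $z_1,z_2$ are the preimages of a double point, then $\re\nu(z_1)\cdot\re\nu(z_2)\le\frac14$.
\end{lem}

\begin{proof}
The function $g(\zeta)=\Phi(1/\zeta)/a=\zeta+O(1)$ is univalent on $\widehat\DD$, and $g'(\zeta)=-1/\nu(1/\zeta)$. Goluzin's inequality \cite[Chapter 4]{Dur}, with two points and both weights equal to $1$, states that
\[
\Big|\sum_{j,k=1}^2\log\frac{g(\zeta_j)-g(\zeta_k)}{\zeta_j-\zeta_k}\Big|\le-\sum_{j,k=1}^2\log\Big(1-\frac1{\zeta_j\overline\zeta_k}\Big),\qquad\zeta_1,\zeta_2\in\widehat\DD,
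\]
where the quotient means $g'(\zeta_j)$ if $j=k$. Hence
\[
|g'(\zeta_1)g'(\zeta_2)|\,\Big|\frac{g(\zeta_1)-g(\zeta_2)}{\zeta_1-\zeta_2}\Big|^2\ge(1-|\zeta_1|^{-2})(1-|\zeta_2|^{-2})\Big|1-\frac1{\zeta_1\overline\zeta_2}\Big|^2.
\]
Put $\nu_j=\nu(z_j)$ and $\zeta_j=\overline z_j(1+t|\nu_j|)$. Then $|g(\zeta_1)-g(\zeta_2)|\le2t+o(t)$. Dividing by $4t^2$ and letting $t\to0^+$ gives $|\nu_1\nu_2|\,|z_1-z_2|^2\le1$. By the definition of a double point, $\nu_1\overline\nu_2=-|\nu_1\nu_2|\overline z_1z_2$. Therefore
\[
2\re\nu_1\re\nu_2=\re(\nu_1\nu_2)+\re(\nu_1\overline\nu_2)\le|\nu_1\nu_2|\big(1-\re(\overline z_1z_2)\big)=\tfrac12|\nu_1\nu_2|\,|z_1-z_2|^2\le\tfrac12.\qedhere
\]
\end{proof}

\noindent\textit{2.2.2. A differential equation}
\vspace{5pt}

The following reduction comes from \cite{SZ,GZZ}; see also \cite{Aba}. Checking on monomials shows that
\begin{equation}\label{eq:T}
(T-\lambda)f=(\Phi-\lambda)f-\frac{a\,u}{z^2},\qquad u(z)=\int_0^zf(w)\dd w.
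\end{equation}
We use this formula to define $T$ on all of $\Hol(\DD)$. Multiplying by $z^2$ and differentiating, we see that $(T-\lambda)f=h$ is equivalent to
\begin{equation}\label{eq:ode}
A_\lambda f'+B_\lambda f=zh'+2h,\qquad A_\lambda=z(\Phi-\lambda),\quad B_\lambda=zp'+2(p-\lambda).
\end{equation}
On a simply connected domain that contains $0$ and no zero of $A_\lambda$, the homogeneous solutions are the multiples of
\[
f_\lambda(z)=\exp\Big(-\int_0^z\frac{B_\lambda(w)}{A_\lambda(w)}\dd w\Big).
\]
For $\lambda\in\Omega\cup\Gamma$ this function is defined on $\DD$. For $\lambda\in\Omega$ it is bounded and spans $\ker(T-\lambda)$, and $\lambda\mapsto f_\lambda$ is an analytic map from $\Omega$ to $L_a^2$.

Let $\zeta$ be a simple zero of $A_\lambda$ near which $p$ and $h$ are analytic. The residue of $B_\lambda/A_\lambda$ at $\zeta$ is $1-\nu(\zeta)$. After $f$ is multiplied by a non-vanishing analytic function, \eqref{eq:ode} becomes
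\[
(z-\zeta)v'-(\nu(\zeta)-1)v=k,
\]
with $k$ analytic at $\zeta$. Comparing power series gives two facts.
\begin{enumerate}[label=(F\arabic*)]
\item If $\nu(\zeta)\notin\NN_+$, exactly one solution of \eqref{eq:ode} is analytic at $\zeta$.
\item If $\zeta\in\TT$, every solution on $\DD$ is $O(|z-\zeta|^{-\beta})$ near $\zeta$ for each $\beta>\max\{0,1-\re\nu(\zeta)\}$.
\end{enumerate}

\vspace{5pt}
\noindent\textit{2.2.3. Growth of the resolvent}
\vspace{5pt}

For $\lambda\notin\Gamma$ let
\[
L(\lambda)=\int_\TT\frac{|\mathrm dz|}{|\Phi(z)-\lambda|},\qquad
N(\lambda)=\begin{cases}\log^+\big(1/\dist(\nu(z_\lambda),\ZZ)\big),&\lambda\in\Omega_\infty,\\0,&\lambda\in\Omega,\end{cases}
\]
and let $U=1+L+N$, with values in $[1,\infty]$.

\begin{lem}\label{lem:res}
The operator $T-\lambda$ on $L_a^2$ is surjective for $\lambda\in\Omega$ and invertible for $\lambda\in\Omega_\infty$. If $0<\dist(\lambda,\Gamma)\le1$ and $h\in L_a^2$, then $(T-\lambda)f=h$ has a solution with $\|f\|\le\ee^{CU(\lambda)}\|h\|$, where $C$ depends only on $\varphi$.
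\end{lem}

\begin{proof}
Let $d=\min\{1,\dist(\lambda,\Gamma)\}$ and $r=1-cd$. Here $c\le\frac12$ is so small that
\begin{equation}\label{eq:ann}
|\Phi(z)-\lambda|\ge\tfrac12|\Phi(z/|z|)-\lambda|\ge d/2,\qquad r\le|z|\le1.
\end{equation}
If $\lambda\in\Omega$, let $f\in\Hol(\DD)$ be the solution of \eqref{eq:ode} with $f(r)=0$. If $\lambda\in\Omega_\infty$, then $z_\lambda$ is the only zero of $A_\lambda$, and by (F1) there is a unique solution $f\in\Hol(\DD)$.

Put $K=\max_{|z|=r}|f(z)|$. Fix $\theta$ and let $I(t)=\int_r^t|f(s\ee^{\ii\theta})|\dd s$. By \eqref{eq:T} and \eqref{eq:ann},
\[
I'(t)=|f(t\ee^{\ii\theta})|\le Cd^{-1}\big(|h(t\ee^{\ii\theta})|+K+I(t)\big),\qquad r\le t<1.
\]
Since $1-r\le d$, Gronwall's inequality gives $I(t)\le CK+Cd^{-1}\int_r^1|h(s\ee^{\ii\theta})|\dd s$. We substitute this into the last display, square and integrate, and obtain
\begin{equation}\label{eq:K}
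\|f\|\le Cd^{-2}(K+\|h\|)<\infty.
\end{equation}
This proves the first assertion.

Now let $\dist(\lambda,\Gamma)\le1$. On the circle $|z|=r$ we have $|zh'+2h|\le Cd^{-2}\|h\|$. By \eqref{eq:ann}, the integral of $(1+|B_\lambda|)/|A_\lambda|$ over this circle is at most $CL(\lambda)$. We solve \eqref{eq:ode} along the circle by variation of constants. For $\lambda\in\Omega$ this gives $K\le C\ee^{CL(\lambda)}d^{-2}\|h\|$. For $\lambda\in\Omega_\infty$, one turn around the circle multiplies homogeneous solutions by $\ee^{2\pi\ii\nu(z_\lambda)}$, while $f$ is single-valued. Hence
\[
|1-\ee^{2\pi\ii\nu(z_\lambda)}|\,K\le C\ee^{CL(\lambda)}d^{-2}\|h\|.
\]
Finally, $|1-\ee^{2\pi\ii w}|\ge c\min\{1,\dist(w,\ZZ)\}$, and $\log(1/d)\le C(1+L(\lambda))$ because $\Phi$ is Lipschitz on $\TT$. The estimate now follows from \eqref{eq:K}.
\end{proof}

We use this bound together with the sub-mean value inequality, in the manner of Domar \cite{Dom}.

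\begin{lem}\label{lem:mean}
Let $p$ be non-constant and let $\lambda_0\in\Gamma$ be analytic. Put $\kappa(\lambda)=|\lambda-\lambda_0|^{-1/2}$ if $\lambda_0$ is a cusp, and $\kappa(\lambda)=1$ otherwise. For $\lambda$ near $\lambda_0$ and $0<\delta\le|\lambda-\lambda_0|/2$, the mean of $U$ over $D(\lambda,\delta)$ is at most $C\kappa(\lambda)\log(1/\delta)$. Consequently, for $\lambda\in\Omega_\infty$ near $\lambda_0$,
\begin{equation}\label{eq:growth}
\log\|(T-\lambda)^{-1}\|\le C\kappa(\lambda)\log\frac1{\dist(\lambda,\Gamma)}.
\end{equation}
\end{lem}

\begin{proof}
The set $\{z\in\TT:|\Phi(z)-\lambda|<t\}$ has length at most $C\kappa(\lambda)t$. This is clear unless $\lambda_0$ is a cusp. In that case $\Phi-\lambda_0=s^2$ with $s$ conformal near the preimage, and the claim follows from
\[
|\Phi-\lambda|\ge|\lambda-\lambda_0|^{1/2}\min_\pm\big|s\pm\sqrt{\lambda-\lambda_0}\big|.
\]
So the mean of $L$ is at most $C\int_\TT(|\Phi-\lambda|+\delta)^{-1}|\mathrm dz|\le C\kappa(\lambda)\log(1/\delta)$.

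If $\lambda_0$ is not a cusp, then $\nu$ is analytic and non-constant near each preimage. Hence $N(\mu)\le C\log(1/|\mu-\lambda_0|)\le C\log(1/\delta)$ on $D(\lambda,\delta)$.

If $\lambda_0$ is a cusp and $\mu\in D(\lambda,\delta)\cap\Omega_\infty$, then $\nu(z_\mu)$ is one of the two values $\psi_\pm(\mu)=\nu(s^{-1}(\pm\sqrt{\mu-\lambda_0}))$. Since $\nu\circ s^{-1}$ has a simple pole at $0$, the functions $\psi_\pm$ are univalent on $D(\lambda,\delta)$, with $|\psi_\pm|\le C\kappa(\lambda)$ and $|\psi_\pm'|\ge1$. For $n\in\ZZ$ the set $\{|\psi_\pm-n|<t\}$ thus has area at most $\pi t^2$. So the mean of $\log^+(1/|\psi_\pm-n|)$ is at most $1+\log(1/\delta)$. Only $C\kappa(\lambda)$ integers $n$ contribute, which bounds the mean of $N$.

For \eqref{eq:growth}, take $\delta=\dist(\lambda,\Gamma)/2$ and use Lemma \ref{lem:res} and the subharmonicity of $\log\|(T-\mu)^{-1}\|$.
\end{proof}

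\section{Dynamics of the Toeplitz operator \texorpdfstring{$T_{a\overline z+p}$}{T}}\label{S3}

We first prove the necessity part of Theorem \ref{thm:main}.

\begin{thm}\label{thm:nec}
Let $p\in\Hol(\cD)$ and let $T_\varphi$ be hypercyclic. Then \textup{(H)} holds, $\Omega\neq\varnothing$, and every component of $\Omega$ meets $\TT$.
\end{thm}

\begin{proof}
Theorem \ref{thm:LZZ} gives (H). If $p$ is constant, then $\Omega=\varphi(\DD)$, and this disk meets $\TT$ by the theorem of Godefroy and Shapiro \cite{GS} on co-analytic symbols. So let $p$ be non-constant. Since $\Gamma$ is the essential spectrum of $T$ (see \cite{GZZ}), Lemma \ref{lem:res} gives $\sigma(T)=\Gamma\cup\Omega$. Also $1<\|T\|\le\max_\TT|\varphi|$. Thus the real-analytic function $|\Phi|^2-1$ has finitely many zeros on $\TT$, each of finite order.

Suppose that $\Omega=\varnothing$. Then there are no simple points, so there is a double point $\lambda_0\notin\TT$. Let $D$ be a small disk about $\lambda_0$ whose closure misses $\TT$. Its boundary meets $\Gamma$ transversally at finitely many points, none of them a cusp. By \eqref{eq:growth} there is a polynomial $\chi$, vanishing only at these points, such that $F(\lambda)=\chi(\lambda)(T-\lambda)^{-1}$ extends continuously to $\partial D$. Lemma \ref{lem:obs} gives
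\[
\int_{\partial D}\lambda^nF(\lambda)\dd\lambda=\Big(\int_{\partial D}F(\lambda)\dd\lambda\Big)T^n=0,\qquad n\in\NN.
\]
So $F|_{\partial D}$ extends analytically to $D$, and the identities $(T-\lambda)F(\lambda)=F(\lambda)(T-\lambda)=\chi(\lambda)I$ persist there. Then $T-\lambda_0$ is invertible, a contradiction.

Suppose next that a component $\Omega_1$ of $\Omega$ lies in $\Delta\in\{\DD,\widehat\DD\}$. Let $E$ consist of the double points, the points of $\Gamma\cap\TT$, and one simple point. By Lemma \ref{lem:geo} this set is finite. Let $Z\subset\TT$ be its preimage. Each arc of $\TT\setminus Z$ is mapped onto a simple arc that has $\Omega_\infty$ on one side and a single component of $\Omega$ on the other. So the oriented boundary of $\Omega_1$ is made up of the images of some of these arcs.

For a suitable $k\in\NN_+$ we have $\big||\Phi(z)|-1\big|\ge c\dist(z,Z)^k$ on $\TT$. We deform $\partial\Omega_1$ by moving its point $\Phi(z)$ to
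\[
\Phi(w),\qquad w=\big(1-t\dist(z,Z)^k\big)z,
\]
as $t$ increases from $0$ to a small positive number. The points of $E$ stay fixed, and all other points move within $\Delta\cap\Omega_\infty$. Call the final cycle $\mathcal C$. The zeros of $\Phi'$ on $\TT$ are simple, so Koebe's theorem gives
\[
\dist(\Phi(w),\Gamma)\ge\tfrac14(1-|w|)|\Phi'(w)|\ge c(1-|w|)^2.
\]
Hence $\dist(\lambda,\Gamma)\ge c\dist(\lambda,E)^{2k}$ on $\mathcal C$. Define
\[
\chi(\lambda)=\prod_{s\in E}(\lambda-s)^m\prod_{s\in E\cap\TT}\exp\Big(-\big(1-(\lambda/s)^{\pm1}\big)^{-3/4}\Big).
\]
This function is analytic on $\Delta$ and continuous on $\overline\Delta$. Since $\re(1-(\lambda/s)^{\pm1})\ge0$ on $\overline\Delta$, the exponential factor belonging to $s$ has modulus at most $\exp(-c|\lambda-s|^{-3/4})$ near $s$. Every cusp in $E$ lies on $\TT$. So by \eqref{eq:growth}, $\chi(\lambda)(T-\lambda)^{-1}$ is bounded on $\mathcal C\setminus E$ when $m$ is large.

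Cauchy's theorem gives $\int_{\mathcal C}\lambda^{\pm n}\chi\dd\lambda=\int_{\partial\Omega_1}\lambda^{\pm n}\chi\dd\lambda=0$. But for $\mu\in\Omega_1$, Cauchy's formula gives
\[
\int_{\mathcal C}\chi(\lambda)(T-\lambda)^{-1}f_\mu\dd\lambda=\Big(\int_{\partial\Omega_1}\frac{\chi(\lambda)}{\mu-\lambda}\dd\lambda\Big)f_\mu=-2\pi\ii\chi(\mu)f_\mu\ne0.
\]
This contradicts Lemma \ref{lem:obs}.
\end{proof}

We turn to sufficiency, and assume (H) up to the end of Proposition \ref{prop:span}. Let $M$ be the closed span of $\{f_\mu:\mu\in\Omega\}$. Write $[f]$ for the class of $f$ in $L_a^2/M$, and $\widehat T$ for the operator that $T$ induces on this quotient.

Let $\lambda\notin\Gamma$. Since $T-\lambda$ is surjective and its kernel lies in $M$, the subspace $(T-\lambda)M$ of $M$ is closed. It contains $f_\mu$ for all $\mu\in\Omega\setminus\{\lambda\}$, so it equals $M$. Hence $\widehat T-\lambda$ is invertible, and the function
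\[
G_h(\lambda)=(\widehat T-\lambda)^{-1}[h]
\]
is analytic on $\CC\setminus\Gamma$. Note that $G_h(\lambda)=[f]$ for \emph{every} solution $f\in L_a^2$ of $(T-\lambda)f=h$. We will show that $G_h$ is entire when $h$ is a polynomial. The first lemma handles regular points and needs no analyticity on $\TT$.

\begin{lem}\label{lem:reg}
Let $\lambda_0=\Phi(z_0)$ be a regular point.
\begin{enumerate}
\item For each polynomial $h$, $G_h(\lambda)$ has a limit as $\lambda\to\lambda_0$ in $\CC\setminus\Gamma$.
\item If $\re\nu(z_0)>0$, then $f_{\lambda_0}\in L_a^2$, and $f_\lambda\to f_{\lambda_0}$ in $L_a^2$ as $\lambda\to\lambda_0$ in $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\nu_0=\nu(z_0)$ and $\gamma=\re\nu_0-1$. Fix $\eps\in(0,\frac18)$ such that $3\eps<-\gamma$ if $\gamma<0$, and $\eps<1+\gamma$ if $\gamma>-1$. We repeatedly use the fact that a pointwise convergent sequence which is bounded in $L^q(\DD)$ for some $q>2$ converges in $L^2(\DD)$.

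\textit{Step 1. Estimates away from a boundary point.} Let $\xi\in\TT$ be near $z_0$, and write $\rho=|z-\xi|$. The quotient $A_{\Phi(\xi)}(z)/(z-\xi)$ is continuous on $\cD\times\TT$ and does not vanish when $\xi=z_0$. So $|A_{\Phi(\xi)}(z)|\ge2c_1\rho$ for some $c_1>0$. Let
\[
0<t<1,\qquad V_t=\{z\in\DD:\rho>t\},\qquad|\mu-\Phi(\xi)|\le c_1t.
\]
On the simply connected domain $V_t$ we have $|A_\mu|\ge c_1\rho$ and
\begin{equation}\label{eq:coef}
\Big|(z-\xi)\frac{B_\mu(z)}{A_\mu(z)}+\nu_0-1\Big|\le\eps+C\rho+\frac{Ct}\rho.
\end{equation}
Indeed, for $\mu=\Phi(\xi)$ the left side is bounded, and it tends to $0$ as $z,\xi\to z_0$. Changing $\mu$ changes it by at most $Ct/\rho$. Constants here and below are independent of $\xi$, $t$ and $\mu$.

We join points of $V_t$ using the diameter through $\xi$ and arcs of circles centered at $\xi$. Integrating \eqref{eq:coef} along such a path from $0$ gives
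\begin{equation}\label{eq:f}
C^{-1}\rho^{\gamma+\eps}\le|f_\mu(z)|\le C\rho^{\gamma-\eps},\qquad z\in V_t.
\end{equation}
A solution $y$ of \eqref{eq:ode} on $V_t$ with parameter $\mu$ satisfies $(y/f_\mu)'=(zh'+2h)/(A_\mu f_\mu)$. Therefore
\begin{equation}\label{eq:var}
|(y/f_\mu)'|\le C\rho^{-1-\gamma-\eps}.
\end{equation}

\textit{Step 2. Estimates near that point.} Let $\lambda\notin\Gamma$ be near $\lambda_0$. Choose $\xi$ with $|\lambda-\Phi(\xi)|=\dist(\lambda,\Gamma)=:d$, so that $\xi\to z_0$ as $\lambda\to\lambda_0$. From now on
\[
t=8d/c_1,\qquad Q=\DD\cap D(\xi,3t),\qquad z^*=(1-2t)\xi\in Q\cap V_t.
\]
If $\mu\in\Omega$ and $\dist(\mu,\Gamma)\ge d/4$, then $|A_\mu|\ge d/8$ on the convex set $Q$, whose diameter is $O(d)$. For such $\mu$ and any solution $y$, Gronwall's inequality gives
\begin{equation}\label{eq:in}
\sup_Q|f_\mu|\le C|f_\mu(z^*)|,\qquad\sup_Q|y|\le C(1+|y(z^*)|).
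\end{equation}
By \eqref{eq:f} and \eqref{eq:in}, $|f_\lambda|\le C(\rho+d)^{\gamma-\eps}$ on $\DD$ when $\lambda\in\Omega$. If $\gamma>-1$, these functions are bounded in some $L^q$ with $q>2$, and (b) follows.

For $\lambda\in\Omega_\infty$ let $y_\lambda=(T-\lambda)^{-1}h$. We claim that
\begin{equation}\label{eq:out}
\sup_Q|y_\lambda|\le C.
\end{equation}
We have $z_\lambda\notin V_t$, and $\Phi$ is Lipschitz near $\TT$. So $Q$ contains a closed disk $|z-z_\lambda|\le cd$. On $Q$, equation \eqref{eq:ode} reads
\[
(z-z_\lambda)y_\lambda'-(\nu_0-1)y_\lambda=\eta y_\lambda+k,
\]
where $|k|\le C$, and $\sup_Q|\eta|\to0$ as $\lambda\to\lambda_0$. Let $Y$ be the quadratic mean of $y_\lambda$ on the circle $|z-z_\lambda|=cd$. Parseval's identity gives $\dist(\nu_0,\NN_+)Y\le Y\sup_Q|\eta|+C$, so $Y\le C$. Thus $|y_\lambda|\le C$ for $|z-z_\lambda|\le cd/2$. Gronwall's inequality on the rays from $z_\lambda$ now gives \eqref{eq:out}.

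\textit{Step 3. The case $\gamma<0$.} For $\lambda\in\Omega$ let $y_\lambda$ be the solution that vanishes at $z^*$. By \eqref{eq:in}, the bound \eqref{eq:out} then holds on both sides of $\Gamma$. Integrating \eqref{eq:var} from $z^*$ and using \eqref{eq:f}, we get $|y_\lambda|\le C\rho^{-2\eps}$ on $\DD$. So the $y_\lambda$ form a normal family that is bounded in $L^4$, hence relatively compact in $L_a^2$.

Any limit $y$ as $\lambda\to\lambda_0$ satisfies $(T-\lambda_0)y=h$ and $|y|\le C|z-z_0|^{-2\eps}$. Two such functions differ by a multiple of $f_{\lambda_0}$. By \eqref{eq:f}, $|f_{\lambda_0}|\ge c|z-z_0|^{\gamma+\eps}$, and $\gamma+\eps<-2\eps$. So the limit is unique, and $G_h(\lambda)=[y_\lambda]$ converges.

\textit{Step 4. The case $\gamma\ge0$.} Let $r_\lambda$ be the solution on $V_t$ with $r_\lambda(0)=0$. By \eqref{eq:f} and \eqref{eq:var}, $|r_\lambda|\le C\rho^{-2\eps}$. So $\mathbf 1_{V_t}r_\lambda$ converges in $L^2$ to the corresponding solution $r_{\lambda_0}$ on $\DD$. If $\lambda\in\Omega$, then $r_\lambda$ extends to $\DD$, and it is $O(d^{-2\eps})$ on $Q$ by \eqref{eq:in}. Hence $G_h(\lambda)\to[r_{\lambda_0}]$ as $\lambda\to\lambda_0$ in $\Omega$.

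Let $\lambda\in\Omega_\infty$. On $V_t$ we have $y_\lambda=r_\lambda+b_\lambda f_\lambda$ for a constant $b_\lambda$. Evaluating at $z^*$ gives $|b_\lambda|\le Cd^{-\gamma-3\eps}$. We cancel the term $b_\lambda f_\lambda$ by an element of $M$. Put $\mu_0=2\Phi(\xi)-\lambda$. The vector $\lambda-\Phi(\xi)$ is normal to the $C^1$ arc $\Gamma$, so $D(\mu_0,d/2)\subset\Omega$ for small $d$. Fix an integer $m\ge\gamma+2$ and let
\[
g_\lambda=\sum_{j=0}^{m-1}\frac{(\lambda-\mu_0)^j}{j!}\,\frac{\partial^jf_\mu}{\partial\mu^j}\Big|_{\mu=\mu_0}\in M.
\]
Cauchy's estimates on $D(\mu_0,d/4)$, with \eqref{eq:f} and \eqref{eq:in}, give $|g_\lambda|\le Cd^{\gamma-\eps}$ on $Q$.

Now fix $z\in V_t$ and apply \eqref{eq:f} with $\rho/2$ in place of $t$. It shows that $\mu\mapsto f_\mu(z)$ is analytic and $O(\rho^{\gamma-\eps})$ on the disk about $\mu_0$ of radius $\frac38c_1\rho>3d$. Since $|\lambda-\mu_0|=2d$, the Taylor remainder satisfies
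\[
|f_\lambda(z)-g_\lambda(z)|\le C(d/\rho)^m\rho^{\gamma-\eps}\le Cd^{\gamma-\eps}(d/\rho)^2.
\]
Together with \eqref{eq:out}, these estimates give
\[
|y_\lambda-b_\lambda g_\lambda-\mathbf 1_{V_t}r_\lambda|\le Cd^{-4\eps}\Big(\frac d{\rho+d}\Big)^2\quad\text{on }\DD.
\]
The right side has $L^2$ norm $O(d^{1-4\eps})$. Hence $G_h(\lambda)=[y_\lambda-b_\lambda g_\lambda]\to[r_{\lambda_0}]$.
\end{proof}

The next lemma will exclude poles of $G_h$.

\begin{lem}\label{lem:dense}
If $\lambda_0\in\Gamma$ is analytic and is not a cusp, then $T-\lambda_0$ has dense range in $L_a^2$.
\end{lem}

\begin{proof}
Let $h$ be a polynomial. By Lemmas \ref{lem:geo} and \ref{lem:gol}, $\re\nu\le-1$ at no more than one preimage of $\lambda_0$. By (F1) we can choose a solution $f\in\Hol(\DD)$ of $(T-\lambda_0)f=h$ that is analytic at this preimage, if there is one. Let $\rho(z)$ be the distance from $z$ to the set of preimages of $\lambda_0$. By (F2), $|f|\le C\rho^{-\beta}$ on $\DD$ for some $\beta\in(1,2)$.

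For $0\le t<1$ we have $\rho(tz)\ge\max\{\rho(z)/2,1-t\}$. So the primitive $u$ in \eqref{eq:T} satisfies $|u|\le C\rho^{1-\beta}$. The functions $g_t(z)=tf(tz)$ belong to $L_a^2$, and
\[
(T-\lambda_0)g_t(z)=(\Phi(z)-\lambda_0)\,tf(tz)-\frac{a\,u(tz)}{z^2}.
\]
This is at most $C\rho(z)^{1-\beta}$ in modulus for $|z|\ge\frac12$, hence on all of $\DD$ by the maximum principle. It tends to $h(z)$ as $t\to1$. Since $\rho^{1-\beta}\in L^2(\DD)$, the convergence holds in $L_a^2$.
\end{proof}

At a cusp, equation \eqref{eq:ode} has an irregular singular point. There we use the values of the harmonic function $\varphi$ inside the disk.

\begin{lem}\label{lem:cusp}
Let $\lambda_0=\Phi(z_0)$ be a cusp and let $h$ be a polynomial. There is an open sector $\Sigma$ with vertex $\lambda_0$ and opening $2\pi/3$ such that $\|G_h(\lambda)\|\le C|\lambda-\lambda_0|^{-1/2}$ for $\lambda\in\Sigma\setminus\Gamma$ near $\lambda_0$.
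\end{lem}

\begin{proof}
Write $z=z_0(1-x)$ and $b=z_0^3\Phi''(z_0)/(2a)\neq0$. Then
\[
\Phi(z)-\lambda_0=\frac{ab}{z_0}x^2+O(x^3),\qquad\frac1{\nu(z)}=-2bx+O(x^2).
\]
If $b<0$, then for large $n$ we would have $\nu=n$ at a point with $x=(2|b|n)^{-1}+O(n^{-2})$. That point lies in $\DD$, contrary to (H). So $b\notin(-\infty,0]$, and there is $\omega\in\TT$ with $\re\omega>0$ and $\re(\omega b)>0$.

We have $\varphi(z)=\Phi(z)-a(1-|z|^2)/z$ and $-x^2=|x|^2-x(|x|^2+1-|z|^2)$. Hence, for $z\in\DD$,
\[
-\frac{z_0}a(\varphi(z)-\lambda_0)=b|x|^2+(1-|z|^2)+O\big(|x|(|x|^2+1-|z|^2)\big).
\]
Put $\omega_1=-\omega z_0/a$. Then $\re[\omega_1(\varphi-\lambda_0)]\ge c|z-z_0|^2$ on $V=\DD\cap D(z_0,\delta)$, for a small $\delta>0$. Let
\[
\Sigma=\big\{\lambda:\re[\omega_1(\lambda_0-\lambda)]>\tfrac12|\omega_1(\lambda_0-\lambda)|\big\}.
\]

Let $\lambda\in\Sigma\setminus\Gamma$ be near $\lambda_0$, and choose $y_\lambda\in L_a^2$ with $(T-\lambda)y_\lambda=h$. Then
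\[
\int_\DD(\varphi-\lambda)|y_\lambda|^2\dd A=\langle h,y_\lambda\rangle.
\]
On $\DD\setminus V$ the coefficient $A_\lambda$ is bounded away from $0$, so $|y_\lambda|\le C(1+|y_\lambda(0)|)$ there. The same bound holds for $|\langle h,y_\lambda\rangle|$, which involves finitely many Taylor coefficients of $y_\lambda$ at $0$. Multiplying by $\omega_1$ and taking real parts, we obtain
\begin{equation}\label{eq:energy}
\int_\DD\big(|z-z_0|^2+|\lambda-\lambda_0|\big)|y_\lambda|^2\dd A\le C(1+|y_\lambda(0)|)^2.
\end{equation}

It remains to show that $y_\lambda(0)$ stays bounded as $\lambda\to\lambda_0$. If not, then along some sequence $y_\lambda/y_\lambda(0)\to f_{\lambda_0}$ locally uniformly on $\DD$. By \eqref{eq:energy} and Fatou's lemma, $(z-z_0)f_{\lambda_0}\in L_a^2$, so $f_{\lambda_0}(z)=O((1-|z|)^{-2})$. On the other hand, $A_{\lambda_0}=abx^2+O(x^3)$ and $B_{\lambda_0}=-a/z_0+O(x)$. This gives
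\[
\log f_{\lambda_0}(z)=\frac1{bx}+O\Big(\log\frac1{|x|}\Big).
\]
On the non-tangential ray $x=t\omega$, $t\to0^+$, we get $|f_{\lambda_0}|\ge\ee^{c/t}$, a contradiction.
\end{proof}

\begin{prop}\label{prop:span}
Assume \textup{(H)}, and suppose that the set $E$ of non-regular points of $\Gamma$ is finite and consists of analytic points. Then $\{f_\mu:\mu\in\Omega\}$ spans a dense subspace of $L_a^2$.
\end{prop}

\begin{proof}
Let $h$ be a polynomial. By Lemma \ref{lem:reg}(a), $G_h$ extends continuously to $\CC\setminus E$. By Morera's theorem it is analytic there. Let $\lambda_0\in E$; the existence of such a point implies that $p$ is non-constant. The function $\log\|G_h\|$ is subharmonic off $E$, and $\Gamma$ has zero area. So Lemmas \ref{lem:res} and \ref{lem:mean}, with $\delta=|\lambda-\lambda_0|/2$, give
\begin{equation}\label{eq:G}
\|G_h(\lambda)\|\le\|h\|\exp\Big(C\kappa(\lambda)\log\frac1{|\lambda-\lambda_0|}\Big)
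\end{equation}
on a punctured neighborhood of $\lambda_0$. Neither $C$ nor the neighborhood depends on $h$.

Suppose that $\lambda_0$ is not a cusp. Since polynomials are dense, $\|(\widehat T-\lambda)^{-1}\|\le|\lambda-\lambda_0|^{-C}$ for $\lambda\notin\Gamma$ near $\lambda_0$. As $\Gamma$ is nowhere dense, the resolvent of $\widehat T$ exists on a punctured neighborhood of $\lambda_0$, and it has at most a pole at $\lambda_0$. The leading coefficient $R\ne0$ of a pole would satisfy $R(\widehat T-\lambda_0)=0$. This is impossible, because $\widehat T-\lambda_0$ has dense range by Lemma \ref{lem:dense}. So the singularity is removable.

Suppose that $\lambda_0$ is a cusp. By \eqref{eq:G}, the function $w^{-1}G_h(\lambda_0+1/w)$ has order at most $\frac12$ at infinity. By Lemma \ref{lem:cusp}, it is bounded for large $w$ outside a sector of opening $4\pi/3$. Since $\frac12<\frac34$, the Phragm\'en--Lindel\"of principle shows that it is bounded in this sector too. So $G_h$ has at most a simple pole at $\lambda_0$, and Lemma \ref{lem:cusp} rules the pole out.

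Thus $G_h$ is entire, and $\lambda G_h(\lambda)\to-[h]$ as $\lambda\to\infty$. By Liouville's theorem $G_h=0$, so $[h]=0$. Hence $M$ contains every polynomial.
\end{proof}

We can now finish the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is Theorem \ref{thm:nec}. Assume (a)--(c). By Lemma \ref{lem:geo}, Proposition \ref{prop:span} applies. Let $\Lambda\subseteq\CC$ have an accumulation point in every component of $\Omega$. If $g$ is orthogonal to $f_\mu$ for all $\mu\in\Lambda\cap\Omega$, then the analytic function $\mu\mapsto\langle f_\mu,g\rangle$ vanishes on $\Omega$, and so $g=0$. Thus $\Lambda$ is spanning. By (b), we may take for $\Lambda$ any of the sets in Lemma \ref{lem:crit}.
\end{proof}

The same argument extends Theorem \ref{thm:LZZ}(c) to symbols that have no continuation across $\TT$.

\begin{thm}\label{thm:C1}
Let $p\in C_a^1$. Suppose that $\Phi$ is injective on $\cD_0$, $\Omega\cap\TT\ne\varnothing$, and $\dist(D_\varphi,W)>0$. Then $T_\varphi$ is mixing, chaotic and frequently hypercyclic.
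\end{thm}

\begin{proof}
The function $z^2p'/a$ omits $\overline W=W\cup\{1\}$ on $\cD$. So (H) holds and $\Gamma$ is a Jordan curve all of whose points are regular. Apply Proposition \ref{prop:span} and Lemma \ref{lem:crit} as above.
\end{proof}

We close this section with two applications. In the first, equality $n|c_n|=|a|$ gives a hypocycloid with $n+1$ cusps.

\begin{coro}
Let $p\in\Hol(\cD)$ satisfy $|p'|<|a|$ on $\DD$. Then $T_\varphi$ is hypercyclic if and only if $\varphi(\DD)\cap\TT\ne\varnothing$. If instead $\varphi(z)=a\overline z+c_0+c_nz^n$ with $n\ge2$, then $T_\varphi$ is hypercyclic if and only if $n|c_n|\le|a|$ and $\varphi(\DD)\cap\TT\ne\varnothing$.
\end{coro}

\begin{proof}
If $|p'|<|a|$ on $\DD$, then $|p(z)-p(w)|<|a||z-w|$ for distinct $z,w\in\cD$. So $\varphi$ is injective on $\cD$, $\Phi$ is injective on $\cD_0$, and $\Omega=\varphi(\DD)$. Also $D_\varphi\subseteq\DD$ misses $W$. Theorem \ref{thm:main} gives the first assertion. It covers the second when $n|c_n|\le|a|$. When $n|c_n|>|a|$, the derivative $\Phi'$ has a zero in $\DD_0$, so $\Phi$ is not univalent.
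\end{proof}

\begin{exam}
Let $\varphi(z)=\overline z+\frac45z-\frac15z^3$. Then
\[
\varphi(\ee^{\ii\theta})=\tfrac45(3\cos\theta-\cos^3\theta)-\tfrac45\,\ii\sin\theta\cos^2\theta.
\]
This curve runs clockwise around two lobes. They lie in the open left and right half-planes, touch at $0$, and reach $\pm\frac85$. By the argument principle, $\Phi$ is univalent on $\DD_0$. With $w=z^2$, the number $z^2p'(z)=\frac45w-\frac35w^2$ is real only if $w$ is real or $\re w=\frac23$, and then it is at most $\frac35$. So $D_\varphi\cap W=\varnothing$.

Both lobes meet $\TT$, so $T_\varphi$ is hypercyclic. The operator $T_{\varphi+1}$ is not, since its right lobe lies in $\widehat\DD$. Yet it satisfies the necessary conditions of Theorem \ref{thm:LZZ}(b), and the interior of its spectrum meets $\TT$.
\end{exam}

\section{Comparison of hypercyclicity on the Hardy and Bergman spaces}\label{S4}

The following theorem answers \cite[Question 4.6]{LZZ} within the class of harmonic symbols.

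\begin{thm}\label{thm:ex}
There is a symbol $\varphi(z)=a\overline z+p(z)$, with $p\in\Hol(\DD)\cap C^\infty(\cD)$, such that $T_\varphi$ is mixing, chaotic and frequently hypercyclic on $L_a^2$, while $\mathbf T_\varphi$ is not hypercyclic on $H^2$. For this symbol $\Omega\subset\widehat\DD$.
\end{thm}

By Lemma \ref{lem:reg}(b), regular points of $\Gamma$ at which $\re\nu>0$ are eigenvalues of $T_\varphi$. We will place an arc of such points on $\TT$. As in \cite[Section 4]{LZZ}, the starting point is a spirallike function.

\begin{lem}\label{lem:ex}
There are $a\ne0$, $p\in\Hol(\DD)\cap C^\infty(\cD)$ and $z_0\in\TT$ such that
\begin{enumerate}
\item \textup{(H)} holds and every point of $\Gamma$ is regular;
\item $\DD\subset\Omega_\infty$;
\item $|\Phi|=1$ and $\re\nu>0$ on a neighborhood of $z_0$ in $\TT$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $s(z)=z(1-z)^{-1-\ii}$ satisfies
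\[
\re\Big(\ee^{-\pi\ii/4}\frac{zs'(z)}{s(z)}\Big)=\frac1{\sqrt2}\re\frac{1+z}{1-z}>0,\qquad z\in\DD.
\]
So it is spirallike, hence univalent \cite[Section 2.7]{Dur}. For $\Phi_1=1/s$, the associated function $\nu_1$ is given by $-1/\nu_1(z)=(1-z)^\ii(1+\ii z)$. On $[0,1)$ the argument of this product runs from $0$ to $-\infty$, so $\nu_1$ takes positive values in $\DD$. Let $z_1\ne0$ be a point of least modulus with $\nu_1(z_1)>0$.

Put $z_0=z_1/|z_1|$ and $\Phi_0(z)=\Phi_1(rz)$, with $r$ slightly less than $|z_1|$. Then $\Phi_0$ is univalent on $r^{-1}\DD_0$. Its associated function $\nu_0(z)=\nu_1(rz)$ omits $\NN_+$ on $\cD$, and $\re\nu_0(z_0)>0$. The exterior of the analytic Jordan curve $\Phi_0(\TT)$ contains a disk whose boundary passes through $\Phi_0(z_0)$. Composing $\Phi_0$ with an affine map does not change $\nu_0$, so we may assume that this disk is $\DD$.

The smooth function $\ell(\theta)=\log|\Phi_0(z_0\ee^{\ii\theta})|$ is then nonnegative, and $\ell(0)=\ell'(0)=0$. Let $\psi$ be smooth, supported in $[-1,1]$ and equal to $1$ near $0$, with $0\le\psi\le1$. Set $\ell_\delta(\theta)=\psi(\theta/\delta)\ell(\theta)$ for $|\theta|\le\pi$. The functions $\ell_\delta$ and $\ell_\delta''$ are uniformly bounded and supported in $[-\delta,\delta]$. So they tend to $0$ in $L^2$ as $\delta\to0$, and hence $\sum_n(1+|n|)|\widehat{\ell_\delta}(n)|\to0$.

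Let $q_\delta\in\Hol(\DD)\cap C^\infty(\cD)$ satisfy $\re q_\delta(z_0\ee^{\ii\theta})=\ell_\delta(\theta)$, with $q_\delta(0)$ real. Then $q_\delta\to0$ in $C^1(\cD)$. Define $a$ and $p$ by
\[
\Phi=\Phi_0\ee^{-q_\delta}=\frac az+p.
\]
As $\delta\to0$, $a$ and $p$ tend to the corresponding data of $\Phi_0$, the latter in $C^1(\cD)$. So the continuous function
\[
zw\,\frac{\Phi(z)-\Phi(w)}{z-w}=-a+zw\,\frac{p(z)-p(w)}{z-w}
\]
has no zeros on $\cD\times\cD$ for small $\delta$, and $\nu\to\nu_0$ uniformly. This gives (a) and $\re\nu(z_0)>0$. On $\TT$ we have $\log|\Phi|=\ell-\ell_\delta\ge0$, with equality near $z_0$, which gives (c). Finally, $\DD$ misses $\Gamma$, and $\Phi$ has the same zero in $\DD_0$ as $\Phi_0$. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Take the symbol from Lemma \ref{lem:ex}. Then $\Omega$ is a Jordan domain in $\widehat\DD$, and $T$ is invertible by Lemma \ref{lem:res}. Let $J\subset\Gamma\cap\TT$ be the image of a small open arc about $z_0$. By Lemma \ref{lem:reg}(b), $\lambda\mapsto f_\lambda$ is continuous from $\Omega\cup J$ to $L_a^2$, and $Tf_\lambda=\lambda f_\lambda$ on $J$.

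Suppose that $\langle f_\lambda,g\rangle=0$ on a dense subset of $J$. This function of $\lambda$ is analytic on $\Omega$ and has zero boundary values on $J$, so it vanishes on $\Omega$. Then $g=0$ by Proposition \ref{prop:span}. Thus every dense subset of $J$ is spanning.

We now argue as in \cite{BG}. The vectors $x=\int_J\psi(\lambda)f_\lambda\,|\mathrm d\lambda|$, with $\psi$ continuous and compactly supported in $J$, form a dense subspace. By the Riemann--Lebesgue lemma, $T^nx\to0$ as $n\to\pm\infty$. For two such vectors $x,y$ we get $x+T^{-n}y\to x$ and $T^n(x+T^{-n}y)\to y$ as $n\to\infty$. So $T$ is mixing. By Lemma \ref{lem:crit} it is also chaotic and frequently hypercyclic.

On $H^2$, the spectrum of $\mathbf T_\varphi$ consists of $\Gamma$ and the points of nonzero winding number \cite[Chapter 7]{Dou}. So it is $\overline\Omega$, and $\mathbf T_\varphi$ is invertible. We have
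\begin{equation}\label{eq:hardy}
(\mathbf T_\varphi-\lambda)f=(\Phi-\lambda)f-\frac{af(0)}z.
\end{equation}
Evaluating at $z_\lambda$ gives $((\mathbf T_\varphi-\lambda)^{-1}h)(0)=-z_\lambda h(z_\lambda)/a$ for $\lambda\in\Omega_\infty$. We apply the Riesz functional calculus on the curve $\Phi(r\TT)$ and let $r\to1$. Since $|\Phi|\ge1$ on $\TT$, we obtain
\[
|(\mathbf T_\varphi^{-n}h)(0)|=\frac1{2\pi|a|}\Big|\int_\TT\Phi(z)^{-n}zh(z)\Phi'(z)\dd z\Big|\le C\|h\|_{H^2},\qquad n\in\NN.
\]
So $\mathbf T_\varphi^{-1}$ has no dense orbit. An invertible operator is hypercyclic if and only if its inverse is \cite[Chapter 1]{BM}. Hence $\mathbf T_\varphi$ is not hypercyclic.
\end{proof}

No such example exists with $p$ analytic on the closed disk.

\begin{prop}
Let $p\in\Hol(\cD)$. If $T_\varphi$ is hypercyclic on $L_a^2$, then $\mathbf T_\varphi$ is hypercyclic on $H^2$.
\end{prop}

\begin{proof}
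Conditions (a)--(c) of Theorem \ref{thm:main} hold. By \eqref{eq:hardy}, $1/A_\lambda$ is an eigenvector of $\mathbf T_\varphi$ for each $\lambda\in\Omega$, and it depends analytically on $\lambda$. As in the proof of Theorem \ref{thm:main}, it suffices to show that these vectors span a dense subspace of $H^2$. We adapt the approximation argument of \cite{BL}.

Let $q$ be a polynomial whose zeros are the finitely many preimages of double points, and let $h$ be any polynomial. Then $zqh=F\circ\Phi$, where $F$ is continuous on $X=\Gamma\cup\Omega_\infty\cup\{\infty\}$, analytic on its interior $\Omega_\infty\cup\{\infty\}$, and zero at $\infty$. The complement $\Omega$ of $X$ has finitely many components. So by Mergelyan's theorem \cite[Chapter II]{Gam}, $F$ is a uniform limit on $X$ of rational functions with poles in $\Omega$. It is therefore also a uniform limit of linear combinations of the functions $1/(w-\lambda)$, $\lambda\in\Omega$.

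Composing with $\Phi$ and dividing by $z$, we find that $qh$ lies in the closed span of the vectors $1/A_\lambda$. Since $q$ is outer, the functions $qh$ are dense in $H^2$.
\end{proof}

\end{document}
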